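# Quantized Vortex Rings and a Critical Current in an Interaction-induced Gauge Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Thomas–Fermi ground state of a Raman-coupled Bose–Einstein condensate whose unequal scattering lengths induce a gauge potential. The analysis is rigorous and starts from the two-component Gross–Pitaevskii energy, without adiabatic approximation. It covers anisotropic 2D and 3D harmonic traps and every Raman coupling $\Omega>4E_r$. We prove that a coreless vortex pair or ring is the ground state up to a sharp threshold proportional to $\ln(R/\xi)$, and that quantized vortices enter above it. For axial symmetry the threshold is explicit, and quantized rings first appear at radius $R/\sqrt3$. The limiting current through that ring is linear in the coupling below threshold and exactly constant above it.

*Introduction*: In a Raman-dressed gas, the collisional shift of the atomic resonance makes the synthetic vector potential depend on the density [1]. The resulting chiral theory has been realized in one dimension [3,4]. In higher dimensions such a potential cannot be gauged away, and it drives currents in the ground state.

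Zheng, Xiong, Juzeliūnas and Wang [2] obtained these currents for isotropic traps: a coreless vortex–antivortex pair in 2D and a coreless vortex ring in 3D. Their solution uses the adiabatic approximation and presupposes a smooth phase, so it leaves open when this state minimizes the energy and what replaces it. Later studies of single-component models treated the flow near an impurity [5] and vortices under density-dependent rotation [6,7]. Vortices created by an external detuning gradient were studied in Ref. [8]. For a scalar condensate in a prescribed vector potential, Baldo, Jerrard, Orlandi and Soner [14] derived a vortex density model and an abstract nucleation criterion, extending work on superconductors [15].

Here we treat the two-component problem itself and obtain four results. (i) We find the coreless flow at arbitrary trap anisotropy and beyond the adiabatic limit, and prove that it describes every ground state below a threshold, with a power-law error. (ii) We prove that the threshold is sharp, and determine the current and vortex density above it. (iii) For axial symmetry we obtain the threshold in closed form, together with an exact current plateau. (iv) We show that the spin density images the current.

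The main new step is an exact splitting of the two-component energy, which extends the scalar identity of Lassoued and Mironescu [10]. We combine it with the Ginzburg–Landau estimates of Refs. [11–13]. The resulting limit problem and its convex duality are of the type studied in Ref. [14]. Vortex-free theorems for rotating scalar condensates are in Ref. [16]. All proofs are in the Supplementary Material.

*System Hamiltonian and its meanfield energy*: Set $\hbar=m=1$ and let $d=2$ or $3$. We take the Hamiltonian of Ref. [2] with contact interactions, zero detuning and Raman beams along $x$. After removing the recoil phases, the energy of the spinor $\Phi$ is

$$E=\int\Big\{\tfrac12\big|(-i\nabla-k_r\sigma_z\mathbf e_x)\Phi\big|^2-\tfrac\Omega2\Phi^\dagger\sigma_x\Phi+\big(V_{\rm trap}-\mu-E_r+\tfrac\Omega2\big)\rho+\tfrac{g_s}2\rho^2+\tfrac{g_a}4\rho M+\tfrac{g_{as}}8M^2\Big\}.\tag{1}$$

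Here $\rho=\rho_\uparrow+\rho_\downarrow$, $M=\rho_\uparrow-\rho_\downarrow$ and $E_r=k_r^2/2$. The couplings are $g_a=g_{\uparrow\uparrow}-g_{\downarrow\downarrow}$, $g_{as}=g_{\uparrow\uparrow}+g_{\downarrow\downarrow}-2g_{\uparrow\downarrow}$ and $g_s=(g_{\uparrow\uparrow}+g_{\downarrow\downarrow}+2g_{\uparrow\downarrow})/4>0$. The trap is harmonic with frequencies $\omega_x,\omega_y,\omega_z$.

A ground state is a global minimizer of Eq. (1) at given $\mu>0$. It also minimizes the energy at its own particle number. Its current is ${\rm Im}(\Phi^\dagger\nabla\Phi)-k_rM\mathbf e_x$.

Define $\rho_0=\mu/g_s$, $R=\sqrt{2\mu}/\omega_y$, $\xi=\mu^{-1/2}$, $a=g_ak_r/2\Omega$, and

$$\varepsilon=\frac\xi R,\qquad L=\ln\frac1\varepsilon,\qquad \nu=\frac{4E_r}\Omega,\qquad \kappa=\frac{a\rho_0R}{\sqrt{1-\nu}}.$$

The factor $1-\nu$ is the known inverse effective mass along $x$ [4,9]. By symmetry we may take $g_a\ge0$. Throughout, $\varepsilon\to0$ under the following hypothesis.

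**(H)** The trap ratios and $\nu\in(0,1)$ are fixed, and $\Omega/\mu$ is bounded below. Moreover $|g_a|,|g_{as}|\le g_s$, $\;|g_{as}|\rho_0/\Omega=O(\varepsilon^{1/2})$ and $\kappa=O(L)$.

This includes nearly equal scattering lengths at fixed $\Omega/\mu$. It also includes fixed scattering lengths with $\Omega\gg\mu$, the weak interaction limit of Ref. [2].

*Interaction-induced gauge potential*: We use the coordinates $x_1=x/(R\sqrt{1-\nu})$, $x_2=y/R$, $x_3=z/R$. Densities are measured in $\rho_0$, $\Omega$ in $\mu$, and the couplings in $g_s$. The trap becomes $V=\sum q_ix_i^2$, with $q_1=(1-\nu)\omega_x^2/\omega_y^2$, $q_2=1$ and $q_3=\omega_z^2/\omega_y^2$. The Thomas–Fermi profile is $n=(1-V)_+$, and $D=\{n>0\}$. The physical current is written $(\rho_0/R)(\sqrt{1-\nu}\,j_1,j_2,j_3)$.

Put $\Phi_{\uparrow,\downarrow}=(\psi\pm h\zeta)/\sqrt2$, with $h=\varepsilon/\sqrt\Omega$, and let $s=\sqrt{\nu/(2-2\nu)}$. Up to a positive factor, Eq. (1) is exactly

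$$\mathcal E=\int\Big\{\tfrac12|\nabla\psi|^2+|\zeta+is\partial_1\psi|^2+\tfrac{h^2}2|\nabla\zeta|_*^2+\varepsilon^{-2}\big[(V-1)\rho+\tfrac12\rho^2+\tfrac{g_a}4\rho M+\tfrac{g_{as}}8M^2\big]\Big\}.\tag{2}$$

Here $|\nabla\zeta|_*^2=|\nabla\zeta|^2+2s^2|\partial_1\zeta|^2$, $\rho=|\psi|^2+h^2|\zeta|^2$ and $M=2h\,{\rm Re}\,\bar\psi\zeta$. Also $g_aM/4\varepsilon^2=(\kappa/s)\,{\rm Re}\,\bar\psi\zeta$.

Write $\mathbf J(u)={\rm Im}(\bar u\nabla u)$ and $T=-is\partial_1\psi-\kappa n\psi/2s$. Completing a square gives

$$|\zeta+is\partial_1\psi|^2+\frac\kappa s\,n\,{\rm Re}\,\bar\psi\zeta=|\zeta-T|^2+\kappa nJ_1(\psi)-\frac{\kappa^2n^2}{4s^2}|\psi|^2.\tag{3}$$

Thus $\psi$ couples to the vector potential $\kappa n\mathbf e_1$. That $\zeta$ is close to $T$ will be proved.

*Ground state in a harmonic trap*: For $k=2,\dots,d$ let $\beta_k=q_k/(4q_k+2q_1)$, $c_k=\beta_k/(1+\sum_l\beta_l)$ and $c=\sum_kc_k$. In $D$ define

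$$\eta=x_1\Big[(c-1)\big(1-\tfrac13q_1x_1^2\big)+2q_1\sum_kc_kx_k^2\Big],\qquad \mathbf v=\nabla\eta+n\mathbf e_1 .$$

Using $c_k(4q_k+2q_1)=(1-c)q_k$, one finds

$$v_1=cn-4\sum_kc_kq_kx_k^2,\qquad v_k=4q_1c_kx_1x_k,\qquad n\mathbf v={\rm curl}\,\mathbf X_0,\quad \mathbf X_0=n^2(0,-c_3x_3,c_2x_2).\tag{4}$$

In 2D, $x_3=0$ and all potentials $\mathbf X$ point along $\mathbf e_3$. The flow circulates around the set $x_1=0$, $\sum_k(1+4c_k/c)q_kx_k^2=1$, which is a pair of points in 2D and an ellipse in 3D. For an isotropic trap and $\nu\to0$, Eq. (4) reduces to the solution of Ref. [2].

Let $f>0$ be the smoothed version of $\sqrt n$ that minimizes $\int\{\frac12|\nabla f|^2+\varepsilon^{-2}[(V-1)f^2+\frac12f^4]\}$. Extend $\eta$ smoothly with compact support, and write

$$\psi=f\,e^{i\kappa\eta}\,w .$$

Quantized vortices are windings of $w$, and their density is measured by ${\rm curl}\,\mathbf J(w)/2\pi$. The threshold is defined through the closed convex set

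$$\mathcal K=\Big\{\mathbf j:\ \int_D\frac{|\mathbf j|^2}n<\infty,\ \ \mathbf j={\rm curl}\,\mathbf X\text{ on }\mathbb R^d\text{ for some }|\mathbf X|\le\frac n2\Big\},\qquad \lambda_c=\max\{\lambda:\lambda n\mathbf v\in\mathcal K\}.$$

By Eq. (4), $0<\lambda_c<\infty$.

**Theorem 1 (coreless state).** Assume (H) and $\kappa\le(1-\theta)\lambda_cL$ for a fixed $\theta\in(0,1)$. There is $\gamma_0>0$ such that every ground state satisfies

$$\int f^2|\nabla w|^2+\int|\mathbf j-\kappa n\mathbf v|=O(\varepsilon^{\gamma_0}).$$

If $w$ winds around a disc with $|w|\ge1/2$ on its rim, then $\int|\nabla w|^2\ge\pi/2$ on that disc. So in 2D a compact subset of $D$ contains no such disc for small $\varepsilon$. In 3D the same holds on all planes of any given direction, except for a set of measure $O(\varepsilon^{\gamma_0})$.

**Theorem 2 (sharpness and the vortex state).** Assume (H) and $\kappa/L\to\lambda$. For any ground states, $\mathbf j/L$ converges weakly in $L^1$ to the unique minimizer $\mathbf j_\lambda$ of

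$$\int_D|\mathbf j-\lambda n\mathbf v|^2/n\quad\text{over }\mathbf j\in\mathcal K .$$

Moreover ${\rm curl}\,\mathbf J(w)/L\to{\rm curl}(\mathbf j_\lambda/n-\lambda\mathbf v)$ as distributions on $D$. This limiting vorticity is nonzero if and only if $\lambda>\lambda_c$.

*Quantized rings and the critical current*: Suppose now that $d=2$, or that $d=3$ and $\omega_y=\omega_z$. Let $r$ be the scaled distance from the Raman axis and $\mathbf e_\varphi$ the azimuthal direction. In 2D, $\mathbf e_\varphi={\rm sgn}(x_2)\mathbf e_3$.

**Theorem 3.**

(a) $\lambda_c=\frac{3\sqrt3}4(d+3+2q_1)$. To leading order in $L$, the threshold is therefore

$$a\rho_0R=\frac{3\sqrt3}4\sqrt{1-\nu}\,\Big[d+3+2(1-\nu)\frac{\omega_x^2}{\omega_y^2}\Big]\ln\frac R\xi .\tag{5}$$

(b) For $\lambda>\lambda_c$ the limiting vorticity is axially symmetric and directed along $-\mathbf e_\varphi$. It is supported in $\{rn\ge2\lambda_c/(3\sqrt3\lambda)\}$. As $\lambda\downarrow\lambda_c$, this set shrinks to $x_1=0$, $r=1/\sqrt3$.

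(c) The physical flux of $L\mathbf j_\lambda$ through the disc (a segment in 2D) $x_1=0$, $r<1/\sqrt3$ is

$$I=I_c\min\Big(1,\frac\lambda{\lambda_c}\Big),\qquad I_c=\sqrt{1-\nu}\,\rho_0\ln\frac R\xi\times\begin{cases}2/3,&d=2,\\ 2\pi R/(3\sqrt3),&d=3.\end{cases}\tag{6}$$

(d) As $\lambda\to\infty$, $\mathbf j_\lambda\to\frac12{\rm curl}(n\mathbf e_\varphi)$ as distributions.

In 3D the quantized rings thus nucleate exactly on the coreless ring, and $I$ is the total circulating current. In 2D the quantized pair appears at $y=\pm R/\sqrt3$, outside the coreless centers at $\pm R/\sqrt5$. The plateau $I_c$ depends on neither $g_a$ nor the aspect ratio.

*Magnetic properties in spin basis*: The proofs give $\zeta\approx T$ in $L^2$. Eliminating $J_1(\psi)$ between $M$ and the current then gives, in physical units,

$$k_rM=\frac{\nu j_x-a\rho^2}{1-\nu}.\tag{7}$$

The scaled $L^1$ error is $O(\varepsilon^{\gamma_0})$ in Theorem 1 and $o(L)$ in Theorem 2. The term $\nu j_x$ is absent in the adiabatic limit. Because of it, the in situ spin density carries an image of the flow.

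*Experiment measurement*: Integrating Eq. (7) and using $\int j_x=0$ gives the imbalance $\Delta N/N=-g_a\langle\rho\rangle/[2\Omega(1-\nu)]$. Here $\langle\rho\rangle=2\rho_0/3$ in 2D and $4\rho_0/7$ in 3D. The associated time-of-flight shift exceeds that of Ref. [2] by the factor $1/(1-\nu)$.

Nonadiabatic effects also lower the threshold. In a spherical trap, Eq. (5) gives $a\rho_0R\approx10.4L$ for $\nu\to0$, but about $2.5L$ for $\nu=0.9$. The latter is close to the value of $\nu$ in the numerical examples of Ref. [2].

*Summary*: The coreless state is the ground state of the two-component theory up to a sharp threshold. Beyond it, quantized vortices screen the gauge field and, in axially symmetric traps, pin the current at $I_c$. These are meanfield results at zero detuning and fixed $\nu<1$. The threshold is determined to leading logarithmic order, and above it we determine the averaged vorticity, not the positions of individual vortices.

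---

# Supplementary Material

We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $\varepsilon$. The norm $\|\cdot\|$ is that of $L^2(\mathbb R^d)$, and $W=(V-1)_+$. Since $g_a^2/\Omega=4\kappa^2\varepsilon^2/s^2$, hypothesis (H) gives

$$h\lesssim\varepsilon,\qquad (g_a^2+|g_{as}|)h^2\lesssim\varepsilon^{5/2}.$$

## I. Density profile and a priori bounds

The function $f$ is smooth, decays rapidly and solves $\varepsilon^2\Delta f=2Uf$, where $U=V-1+f^2=W+f^2-n$. Let $\tau=\varepsilon^{2/3}$. We first show that

$$\|f^2-n\|_\infty\lesssim\tau,\qquad \|\nabla f\|^2+\varepsilon^{-2}\!\int\big[(f^2-n)^2+Wf^2\big]\lesssim L,\qquad \varepsilon^2\|D^2f\|^2+\int|U||\nabla f|^2\lesssim\tau L.\tag{S1}$$

The second bound follows by comparing $f$ with the trial function $\min(\sqrt n,n/\sqrt\tau)$. It implies $\|f^2-n\|_1\lesssim\varepsilon\sqrt L$.

For the first bound, put $p=1-V$ and $F^2=\frac12(p+\sqrt{p^2+\tau^2})+K\tau$. Then $\Delta F^2\le C/\tau$, so for a large constant $K$,

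$$\varepsilon^2\Delta F/2F\le C\tau/K\le F^2-p .$$

At a maximum of $f/F$ we have $\Delta f/f\le\Delta F/F$, hence $f\le F$ there and so everywhere. This gives $f^2\le n+C\tau$.

For the reverse inequality, take $\mathbf x_0\in D$. Let $\phi$ be the first Dirichlet eigenfunction of the ball of radius $\tau$ about $\mathbf x_0$, with $\phi(\mathbf x_0)=\max\phi=1$. At a maximum $\mathbf x'$ of $\phi/f$ we have $\Delta f/f\ge\Delta\phi/\phi=-C/\tau^2$, so $U(\mathbf x')\ge-C\tau$. Hence $f^2(\mathbf x_0)\ge f^2(\mathbf x')\ge n(\mathbf x_0)-C\tau$. In particular $U\ge-C\tau$ everywhere.

For the third bound, differentiate the equation for $f$ and test it with $\partial_if$:

$$\varepsilon^2\|\nabla\partial_if\|^2+2\int U|\partial_if|^2=2q_i\int f^2-\|\partial_i(f^2)\|^2 .$$

The right side vanishes if $f^2$ is replaced by $n$. By convexity it is therefore at most $2q_i\int(f^2-n)+2\int(f^2-n)\,\partial_i^2n$. This is $O(\tau)$, because $\partial_i^2n$ is a finite measure. Combining this with $U\ge-C\tau$ proves (S1).

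Next, for any reference density $0\le m\le2$ and $\delta=\rho-m$,

$$\tfrac12\delta^2+\tfrac{g_a}4\delta M+\tfrac{g_{as}}8M^2\ge\tfrac1{16}\delta^2-C\varepsilon^{5/2}|\zeta|^2.\tag{S2}$$

Where $\rho\ge100$, this follows from $|M|\le\rho\le\frac{50}{49}\delta$ and $|g_a|,|g_{as}|\le1$. Where $\rho<100$, it follows from $M^2\le400h^2|\zeta|^2$ and Young's inequality.

Apply (S2) with $m=n$ in Eq. (2). The remaining term $(\kappa/s)n\,{\rm Re}\,\bar\psi\zeta$ is absorbed by Young's inequality, using $|\psi|^2\le n+|\rho-n|$. We obtain

$$\int\Big\{|\nabla\psi|^2+|\zeta|^2+h^2|\nabla\zeta|^2+\frac{(\rho-n)^2+W\rho}{\varepsilon^2}\Big\}\lesssim\mathcal E+\int\frac{n^2}{2\varepsilon^2}+CL^2 .$$

Ground states therefore exist by the direct method. Comparison with $(\psi,\zeta)=(f,0)$ shows that they satisfy

$$\|\nabla\psi\|+\|\zeta\|+h\|\nabla\zeta\|\lesssim L,\qquad\|\rho-f^2\|+\big\||\psi|^2-n\big\|_1\lesssim\varepsilon L.\tag{S3}$$

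## II. Exact splitting of the energy

From now on $\delta=\rho-f^2$, and $\mathbf v=\nabla\eta+n\mathbf e_1$ on all of $\mathbb R^d$. We have

$$(V-1)\rho+\tfrac12\rho^2=U\rho+\tfrac12\delta^2-\tfrac12f^4,\qquad \int\big(\tfrac12|\nabla\psi|^2+\varepsilon^{-2}U|\psi|^2\big)=\tfrac12\int f^2|\nabla(\psi/f)|^2 .$$

The second identity uses the equation for $f$. Together with Eq. (3), these give

$$\mathcal E=-\int\frac{f^4}{2\varepsilon^2}+\kappa^2\!\int P|\psi|^2+G[w]+\|\zeta-T\|^2+\mathcal R .\tag{S4}$$

Here $P=\frac12|\nabla\eta|^2+n\partial_1\eta-n^2/4s^2$ is bounded, and

$$G[w]=\int f^2\big(\tfrac12|\nabla w|^2+\kappa\,\mathbf v\cdot\mathbf J(w)\big),$$

$$\mathcal R=\int\Big\{\tfrac{h^2}2|\nabla\zeta|_*^2+\frac U\Omega|\zeta|^2+\frac\kappa s(f^2-n)\,{\rm Re}\,\bar\psi\zeta+\varepsilon^{-2}\big[\tfrac12\delta^2+\tfrac{g_a}4\delta M+\tfrac{g_{as}}8M^2\big]\Big\}.$$

Set $\mathcal E_*=-\int f^4/2\varepsilon^2+\kappa^2\int Pn$. By (S1)–(S3), every ground state obeys

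$$\mathcal E\ge\mathcal E_*+G[w]+\|\zeta-T\|^2-C\varepsilon^{1/2}L^2.\tag{S5}$$

For an upper bound, take $w=1$ and $\zeta=T=e^{i\kappa\eta}(-is\partial_1f+\kappa Af)$, where $A=s\partial_1\eta-n/2s$ is bounded and Lipschitz. Then $\|\zeta\|\lesssim L$, $\delta=h^2|\zeta|^2$ and $M^2\lesssim h^2|\zeta|^2$. By (S1) and the inequality $\|\nabla f\|_4^4\lesssim\|f\|_\infty^2\|D^2f\|^2$,

$$h^2\|\nabla\zeta\|^2+\int|U||\zeta|^2+\varepsilon^{-2}\|\delta\|^2\lesssim\tau L^2 .$$

Hence $\min\mathcal E\le\mathcal E_*+C\varepsilon^{1/2}L^2$, and every ground state satisfies

$$G[w]+\|\zeta-T\|^2\le C\varepsilon^{1/2}L^2,\qquad\|f\nabla w\|\lesssim L.\tag{S6}$$

The scaled current is

$$\mathbf j=\mathbf J(\psi)+\big[2s^2J_1(\psi)-2s\,{\rm Re}\,\bar\psi\zeta\big]\mathbf e_1+O(h^2|\zeta||\nabla\zeta|).$$

Since $2s\,{\rm Re}\,\bar\psi T=2s^2J_1(\psi)-\kappa n|\psi|^2$, it follows that

$$\|\mathbf j-\kappa n\mathbf v-f^2\mathbf J(w)\|_1\lesssim\|\zeta-T\|+\varepsilon L^2.\tag{S7}$$

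The same two formulas give Eq. (7).

We also need a truncation of $w$. Let $\varepsilon^{1/3}\le\sigma<1$, $O=\{n>\sigma/2\}$ and $\tilde w=w/\max(1,|w|)$. On $O$ we have $f^2\gtrsim\sigma$. Pointwise,

$$|\nabla\tilde w|\le|\nabla w|,\qquad f^4(1-|\tilde w|^2)^2\le2\delta^2+4h^2|\zeta|^2,\qquad f^2|\mathbf J(w)-\mathbf J(\tilde w)|\le|\delta||\nabla w| .$$

So (S3) and (S6) yield

$$\int_O(1-|\tilde w|^2)^2\lesssim\frac{\varepsilon^2L^2}{\sigma^2},\qquad\int_O|\mathbf J(w)-\mathbf J(\tilde w)|\lesssim\frac{\varepsilon L^2}{\sigma^{3/2}},\qquad\int_{n<2\sigma}|\psi|^2\lesssim\sigma^2.\tag{S8}$$

## III. The coreless ground state

This section proves Theorem 1. Let $e_\varepsilon(u)=\frac12|\nabla u|^2+(1-|u|^2)^2/4\varepsilon^2$.

We use the Jacobian estimate of Ref. [11], Theorem 2.1. For each $\beta\in(1,2]$ there are $\alpha_0,C>0$ such that, for any planar $u\in H^1$ and any Lipschitz $\phi$ supported in a unit disc,

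$$\Big|\int\phi\,{\rm curl}\,\mathbf J(u)\Big|\le2\beta\|\phi\|_\infty\,\mathcal M+C\varepsilon^{\alpha_0}\|\phi\|_{C^{0,1}}(1+\mathcal M),\qquad\mathcal M=\frac1{|\ln\varepsilon|}\int_{{\rm supp}\,\phi}e_\varepsilon(u).$$

It implies a weighted estimate for $d=2,3$. Let $\alpha=\alpha_0/4$ and $\ell=\varepsilon^\alpha$. If $\mathbf Y$ is Lipschitz and supported in $O$ at distance more than $\ell$ from $\partial O$, then

$$\Big|\int\mathbf Y\cdot{\rm curl}\,\mathbf J(u)\Big|\le\frac{2\beta^2}{|\ln\varepsilon|}\int_O|\mathbf Y|e_\varepsilon(u)+C\varepsilon^\alpha\|\mathbf Y\|_{C^{0,1}}\Big(1+\int_Oe_\varepsilon(u)\Big).\tag{S9}$$

To see this, choose a Lipschitz bump $0\le\phi\le1$ supported in the unit ball $B_1$, with $\int\phi\ge|B_1|/\beta$. Replace $\mathbf Y$ by the average

$$\Big(\ell^d\!\int\phi\Big)^{-1}\int\mathbf Y(\mathbf x')\,\phi\Big(\frac{\mathbf x-\mathbf x'}\ell\Big)\,d\mathbf x' .$$

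Since $|{\rm curl}\,\mathbf J(u)|\le|\nabla u|^2$, this costs $C\ell\|\mathbf Y\|_{C^{0,1}}\int_Oe_\varepsilon$. For each $\mathbf x'$, apply the planar estimate on the planes perpendicular to $\mathbf Y(\mathbf x')$, and integrate over the planes and over $\mathbf x'$. The main terms give the first term of (S9), with $|\mathbf Y|$ increased by at most $\ell\|\mathbf Y\|_{C^{0,1}}$. The remainders sum to at most $C\varepsilon^{\alpha_0}\|\mathbf Y\|_{C^{0,1}}(\ell^{-3}+\ell^{-1}\int_Oe_\varepsilon)$. This proves (S9).

Next we construct a regular potential. By the definition of $\lambda_c$, there is $\mathbf X_1$ with ${\rm curl}\,\mathbf X_1=n\mathbf v$ and $|\mathbf X_1|\le n/2\lambda_c$. For $t<1$, let $\mathcal S$ be the map $\mathbf Y\mapsto\mathbf Y(\cdot/t)$ followed by mollification at scale $(1-t)^2$. Put

$$\mathbf X=\mathbf X_0+\mathcal S(\mathbf X_1-\mathbf X_0).$$

This field is Lipschitz and equals $\mathbf X_0$ near $\partial D$. It satisfies ${\rm curl}\,\mathbf X=n\mathbf v$, because $\mathcal S$ preserves curl-free fields.

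The fields $\mathcal S\mathbf X_0$ and $\mathcal S\mathbf X_1$ are supported where $n\gtrsim1-t$, so $|\mathcal S\mathbf X_1|\le[1+C(1-t)]n/2\lambda_c$. Also $|\mathbf X_0-\mathcal S\mathbf X_0|\le C(1-t)n$, since $|\mathbf X_0|\lesssim n^2$ and $|\nabla\mathbf X_0|\lesssim n$. Fixing $t$ close to 1, we get $|\mathbf X|\le(1+\theta)n/2\lambda_c$, and hence

$$2\kappa|\mathbf X|\le(1-\theta^2)Ln .$$

Choose $\beta>1$ and then $0<\gamma\le\min(\alpha,1)/4$ so that $\vartheta:=(1-\theta^2)\beta^2/(1-2\gamma)<1$. Set $\sigma=\varepsilon^\gamma$ and $\mathbf Y=\chi(n/\sigma)\mathbf X$, where the smooth cutoff $\chi$ rises from 0 to 1 on $[1,2]$. The Lipschitz norm of $\mathbf Y$ is bounded uniformly in $\varepsilon$. We decompose

$$\int f^2\mathbf v\cdot\mathbf J(w)=\int(f^2\mathbf v-{\rm curl}\,\mathbf Y)\cdot\mathbf J(w)+\int{\rm curl}\,\mathbf Y\cdot[\mathbf J(w)-\mathbf J(\tilde w)]+\int\mathbf Y\cdot{\rm curl}\,\mathbf J(\tilde w).$$

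The field $f^2\mathbf v-{\rm curl}\,\mathbf Y$ is $O(\tau f^2/\sigma)$ where $n\ge2\sigma$, and $O(f^2)$ elsewhere. By Cauchy–Schwarz, (S6) and (S8), the first two integrals are $O(\sigma L^2)$.

To the third integral we apply (S9) with $\varepsilon$ replaced by $\varepsilon'=\varepsilon/\sigma^2$. Then $|\ln\varepsilon'|=(1-2\gamma)L$ and $\varepsilon'^\alpha\le\sigma^2$. By (S8), the potential part of $\int_Oe_{\varepsilon'}(\tilde w)$ is $O(\sigma^2L^2)$, and the whole integral is $O(L^2/\sigma)$. Since $n\le(1+o(1))f^2$ on $O$, we conclude that

$$G[w]\ge\tfrac12\big(1-\vartheta-o(1)\big)\|f\nabla w\|^2-C\sigma L^3 .$$

With (S6), this gives $\|f\nabla w\|^2+\|\zeta-T\|^2\lesssim\sigma L^3$. Theorem 1 now follows from (S7), with $\gamma_0=\gamma/3$. ∎

## IV. Ground states above the threshold

This section proves Theorem 2. We use two facts from Ref. [12] for $d=2$, and from Ref. [13] (Theorems 2 and 3 and the accompanying remarks) for $d=3$. Let $B$ be a smooth bounded domain.

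**(A)** If $|u_\varepsilon|\le1$ and $\int_Be_\varepsilon(u_\varepsilon)\lesssim L^2$, then along a subsequence $\mathbf J(u_\varepsilon)/L\rightharpoonup\mathbf b$ in $L^2(B)$, and

$$\liminf L^{-2}\int_B|\nabla u_\varepsilon|^2\ge\int_B(|\mathbf b|^2+|{\rm curl}\,\mathbf b|).$$

**(B)** Every smooth $\mathbf b$ is such a limit for a sequence with two further properties. The measures $|\nabla u_\varepsilon|^2/L^2$ converge weakly to $|\mathbf b|^2+|{\rm curl}\,\mathbf b|$, and the potential part of the energy is $o(L^2)$.

Define the strictly convex functional

$$F_\lambda[\mathbf b]=\int_Dn\big(\tfrac12|\mathbf b|^2+\lambda\,\mathbf v\cdot\mathbf b+\tfrac12|{\rm curl}\,\mathbf b|\big),$$

where ${\rm curl}\,\mathbf b$ may be a measure.

*Lower bound.* By (S6) and (S8) with fixed $\sigma$, fact (A) applies to $\tilde w$ on every ball compactly contained in $D$. A diagonal subsequence gives a limit $\mathbf b$ on $D$. Exhaust $D$ by disjoint small balls and use that $f^2\to n$ uniformly. This gives

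$$\liminf L^{-2}\|f\nabla w\|^2\ge\int n(|\mathbf b|^2+|{\rm curl}\,\mathbf b|).$$

By (S8), the region $n<2\sigma$ contributes only $O(\sigma)$ to $\|f^2\mathbf J(w)\|_1/L$. Hence $f^2\mathbf J(w)/L\rightharpoonup n\mathbf b$ in $L^1$, and

$$\liminf G[w]/L^2\ge F_\lambda[\mathbf b].\tag{S10}$$

*Upper bound.* Let $\mathbf b$ be smooth, and take $u_\varepsilon$ from (B) on $\{V<2\}$. Multiply it by a cutoff equal to 1 on $\{V\le7/4\}$, and call the result $w$. Then $G[w]/L^2\to F_\lambda[\mathbf b]$. Let $w_\ell$ be the mollification of $w$ at scale $\ell=K\varepsilon$, with $K\ge1$ fixed, so that $\|w-w_\ell\|\lesssim\ell L$.

On $B'=\{V<3/2\}$, the function $(w+w_\ell)/2$ satisfies the hypotheses of (A), with the same limit $\mathbf b$. Its Dirichlet integral is therefore asymptotically no smaller than that of $w$. By convexity, the Dirichlet integral of $w_\ell$ is asymptotically no larger. The parallelogram law then gives

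$$\int_{B'}|\nabla(w-w_\ell)|^2=o(L^2).$$

Choose the trial state

$$\psi=fe^{i\kappa\eta}w,\qquad\zeta=fe^{i\kappa\eta}Z,\qquad Z=-is\partial_1w_\ell+\kappa Aw_\ell .$$

Since $f^2\lesssim\tau$ outside $D$,

$$\|\zeta-T\|\lesssim\|f\nabla(w-w_\ell)\|+\kappa\|w-w_\ell\|+\|\nabla f\|=o(L).$$

The function $Z$ has bounded support, with $\|Z\|\lesssim L$, $\|Z\|_\infty\lesssim1/\ell$ and $\|\nabla Z\|\lesssim L/\ell$. Moreover $\delta=f^2(|w|^2-1)+h^2|\zeta|^2$. The integral $\varepsilon^{-2}\int f^4(1-|w|^2)^2$ is $o(L^2)$, by (B) inside $D$ and by (S1) outside. Consequently

$$h^2\|\nabla\zeta\|^2+\varepsilon^{-2}\|\delta\|^2\le CL^2/K^2+o(L^2),$$

with $C$ independent of $K$. The other terms of $\mathcal R$ are $o(L^2)$, as in Sec. II, and $|\psi|^2\to n$ in $L^1$. Inserting these bounds in (S4) and letting $K\to\infty$, we obtain

$$\limsup\,(\min\mathcal E-\mathcal E_*)/L^2\le F_\lambda[\mathbf b].\tag{S11}$$

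This extends to every $\mathbf b$ with finite $F_\lambda$. Indeed, for $t<1$ the field $t\mathbf b(t\,\cdot)$ is defined on a neighborhood of $\bar D$. Since $n(\mathbf x)\le n(t\mathbf x)$, its weighted integrals $\int n|\mathbf b|^2$ and $\int n|{\rm curl}\,\mathbf b|$ exceed the original ones by at most a factor $t^{2-d}$. Mollifying and letting $t\to1$ gives smooth fields that converge to $\mathbf b$ in $L^2(n\,d\mathbf x)$, with convergence of $F_\lambda$.

By (S5), (S10) and (S11), every subsequential limit is the unique minimizer $\mathbf b_\lambda$ of $F_\lambda$, and $\|\zeta-T\|=o(L)$. Then (S7) and (S8) give

$$\mathbf j/L\rightharpoonup\mathbf j_\lambda:=n(\lambda\mathbf v+\mathbf b_\lambda),\qquad{\rm curl}\,\mathbf J(w)/L\to{\rm curl}\,\mathbf b_\lambda .$$

*Duality.* By the Hahn–Banach theorem in $L^1(D)$, a field with $\int_D|\mathbf j|^2/n<\infty$ lies in $\mathcal K$ exactly when

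$$\Big|\int\mathbf j\cdot\mathbf b\Big|\le\tfrac12\int n|{\rm curl}\,\mathbf b|\tag{S12}$$

for all smooth $\mathbf b$. By the approximation above, (S12) then holds for all $\mathbf b$ with finite $F_\lambda$.

Perturbing $\mathbf b_\lambda$ by $\pm t\mathbf b$ shows that $\mathbf j_\lambda\in\mathcal K$. Rescaling $\mathbf b_\lambda$ shows that $\int\mathbf j_\lambda\cdot\mathbf b_\lambda=-\frac12\int n|{\rm curl}\,\mathbf b_\lambda|$. Therefore

$$\int(\mathbf j-\mathbf j_\lambda)\cdot(\mathbf j_\lambda-\lambda n\mathbf v)/n\ge0\quad\text{for all }\mathbf j\in\mathcal K,\tag{S13}$$

which identifies $\mathbf j_\lambda$ as the projection of $\lambda n\mathbf v$ onto $\mathcal K$.

Thus $\mathbf b_\lambda=0$ exactly when $\lambda\le\lambda_c$. Finally, suppose ${\rm curl}\,\mathbf b_\lambda=0$. Applying (S12) to $\mathbf j_\lambda$ and to $\lambda_cn\mathbf v$ gives $\int n|\mathbf b_\lambda|^2=0$. So the vorticity is nonzero for every $\lambda>\lambda_c$. ∎

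## V. Axially symmetric traps

This section proves Theorem 3. By uniqueness, $\mathbf j_\lambda$ is invariant under all rotations and reflections that fix the Raman axis. Averaging a potential of a symmetric current over this group preserves $|\mathbf X|\le n/2$ and gives $\mathbf X=r^{2-d}\Psi\,\mathbf e_\varphi$.

Let $H=\{(x_1,r):r>0,\ n>0\}$ and $\varpi=r^{d-2}n$. Then $r^{d-2}(j_1,j_r)=(\partial_r\Psi,-\partial_1\Psi)$, and the symmetric members of $\mathcal K$ correspond to

$$\mathcal K'=\{\Psi\in H_0^1(H):\langle\Psi,\Psi\rangle<\infty,\ |\Psi|\le\varpi/2\},\qquad\langle\Psi,\phi\rangle=\int_H\frac{\nabla\Psi\cdot\nabla\phi}\varpi .$$

The coreless flow has $\Psi_0=c_2r^{d-1}n^2$, with $c_2=1/(d+3+2q_1)$. The ratio $\Psi_0/\varpi=c_2rn$ attains its maximum $2c_2/(3\sqrt3)$ only at $\mathbf x_*=(0,1/\sqrt3)$. This proves (a), and (c) for $\lambda\le\lambda_c$.

Now let $\lambda>\lambda_c$, and let $\Psi_\lambda$ correspond to $\mathbf j_\lambda$. Inequality (S13) becomes

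$$\langle\Psi_\lambda-\lambda\Psi_0,\Psi-\Psi_\lambda\rangle\ge0\quad\text{for all }\Psi\in\mathcal K'.\tag{S14}$$

Since $\partial_1v_r-\partial_rv_1=2r$, we also have $\langle\Psi_0,\phi\rangle=2\int_Hr\phi$ for $\phi\in H_0^1(H)$.

Take $\Psi=\Psi_\lambda+\phi$ in (S14), with $\phi=(\lambda_c\Psi_0-\Psi_\lambda)_+$. This gives

$$-\langle\phi,\phi\rangle\ge2(\lambda-\lambda_c)\int_H r\phi\ge0,$$

so $\phi=0$. Taking $\Psi=\min(\Psi_\lambda,\lambda\Psi_0)$ shows in the same way that $\Psi_\lambda\le\lambda\Psi_0$. Hence

$$\lambda_c\Psi_0\le\Psi_\lambda\le\min(\lambda\Psi_0,\varpi/2).\tag{S15}$$

The two sides are continuous and agree at $\mathbf x_*$. So $\Psi_\lambda(\mathbf x_*)=\varpi(\mathbf x_*)/2$ for every $\lambda\ge\lambda_c$. The scaled flux is $2\Psi_\lambda(\mathbf x_*)=2/3$ in 2D and $2\pi\Psi_\lambda(\mathbf x_*)=2\pi/(3\sqrt3)$ in 3D. Restoring units proves (c). In 3D, $\mathbf x_*$ also maximizes $\varpi$, so this flux is the total circulating current.

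For $\phi\in C_c^\infty(H)$, the azimuthal component of ${\rm curl}\,\mathbf b_\lambda$ tested against $\phi$ equals $\langle\Psi_\lambda-\lambda\Psi_0,\phi\rangle$. If $\phi\ge0$, then $\Psi_\lambda-t\phi\in\mathcal K'$ for small $t>0$ by (S15), so this quantity is nonpositive. If $\phi$ is supported where $\lambda\Psi_0<\varpi/2$, both signs of $t$ are allowed and it vanishes.

The axis itself carries no vorticity. In 2D this is because the vorticity is odd in $x_2$. In 3D it is because $\mathbf b_\lambda\in L^2_{\rm loc}$ and a line has zero capacity. This proves (b).

Finally, (S14) gives, for each $\Psi\in\mathcal K'$,

$$2\lambda\int_Hr(\Psi-\Psi_\lambda)\le\langle\Psi_\lambda,\Psi-\Psi_\lambda\rangle\le\tfrac14\langle\Psi,\Psi\rangle .$$

Let $\lambda\to\infty$, and then let compactly supported $\Psi$ increase to $\varpi/2$. We obtain $\int_Hr(\varpi/2-\Psi_\lambda)\to0$. Hence the potential of $\mathbf j_\lambda$ converges to $n\mathbf e_\varphi/2$ in $L^1$, which proves (d). ∎
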